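# Virtual Dileptons in Coherent Electron Scattering and a Limit on $e^-e^-\to\tau^-\tau^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the differential cross-section for $\gamma e^-\to e^+\ell^-\ell^-$, with full dependence on the mass of $\ell$, for all five contact interactions that a heavy dilepton can induce. In coherent scattering off lead, the dilepton mass giving two events per year at CEBAF rises from the earlier estimate of 450 GeV to about 0.9, 1.6 and 2.1 TeV for beams of 4, 11 and 22 GeV. For the interaction to which muonium conversion is blind, the corresponding scale is 3–6.5 TeV, against a present limit of 1 TeV or less. These figures count produced events only. From published OPAL data, with backgrounds included, we find that the right-handed $ee\to\tau\tau$ coupling is below $5\times10^{-5}\ {\rm GeV}^{-2}$ at 95% C.L. This is four orders of magnitude below the best limit known to us.

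---

A particle too heavy to be produced can still reveal itself through a reaction which the Standard Model forbids. Frampton and Rasco [1], extending Ref. [2], proposed to look in this way for the doubly-charged gauge boson $Y$ of the 331 model [3], using $e^-{\rm Pb}\to e^+\mu^-\mu^-X$ at CEBAF. They treated the nucleus as an incoherent collection of quarks and found two events per year for $M_Y=450$ GeV.

The standard to be met is now much higher. The absence of muonium–antimuonium conversion [4] requires $M_Y>1.75$ TeV for flavor-diagonal couplings, and direct pair production at the high-luminosity LHC should reach about 2 TeV [5]. Muonium, however, tests only two combinations of the five possible operators [6], and it says nothing about $ee\to\tau\tau$. Heeck and Sokhashvili [7] surveyed what remains. They bound the parity-odd $ee\to\mu\mu$ coupling by $(0.74\ {\rm TeV})^{-2}$, and the right-handed $ee\to\tau\tau$ coupling by only $(1.2\ {\rm GeV})^{-2}$.

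We begin by calculating the photon subprocess analytically for every operator. We then apply it to a nuclear target and to LEP. The nuclear calculation is modeled on that of neutrino tridents [8]. Photoproduction of an on-shell doubly-charged scalar was computed in Ref. [9] and searched for by OPAL [10]. The final state $e^\pm e^\pm\mu^\mp\mu^\mp$ from an on-shell neutral scalar has recently been studied for FCC-ee [11].

For $\ell=\mu$ or $\tau$, the most general interaction without derivatives is

$$
{\cal L}=\frac14\sum_{X=L,R}(\overline{e^c}P_Xe)\,\bar\ell\,(c_XP_{\bar X}+c'_XP_X)\,\ell^c+\frac y4\,(\overline{e^c}\gamma^\mu\gamma_5e)(\bar\ell\gamma_\mu\gamma_5\ell^c)+{\rm h.c.},\tag{1}
$$

where $\bar X$ is the chirality opposite to $X$. Ref. [7] uses the coefficients $y^{XX'}$ of $(\bar\ell\gamma^\mu P_Xe)(\bar\ell\gamma_\mu P_{X'}e)$. A Fierz transformation gives $|c_X|=8|y^{XX}|$ and $|y|=|y^{LR}|$. The 331 dilepton has $|y|=g_{3L}^2/2M_Y^2$, and we take $g_{3L}=0.65$.

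We keep $m=m_\ell$ and for now neglect $m_e$. The three terms of Eq. (1) then involve different $e^-,e^+$ helicities and do not interfere.

For $e^-(p)\,\gamma(k)\to e^+(p')\,\ell^-(p_1)\,\ell^-(p_2)$, put $p_{12}=p_1+p_2$ and define

$$
s=2k\cdot p,\quad W=M^2=p_{12}^2,\quad U=2p\cdot p',\quad t=\frac{k\cdot p'}{k\cdot p},\quad \Delta=W+U=(1-t)s,\quad x=1-\bar x=\frac W\Delta .
$$

We work in the rest frame of the pair and write momenta transverse to the photon as complex numbers. The two leptons carry $\pm\kappa$, while the electron and positron both carry $q$. To each particle assign $z_i=k\cdot p_i/k\cdot p_{12}$ and $w_i=p_{iT}/z_i$. With $z_1=z$, $z_2=1-z$, and the electron and positron $w$'s called $a$ and $b$,

$$
w_1=\frac\kappa z,\quad w_2=-\frac{\kappa}{1-z},\quad a=\xi q,\quad b=\eta q,\qquad \xi=1-t,\quad\eta=\frac{1-t}{t}.
$$

We shall use the abbreviations

$$
n=z(1-z),\quad d=1-2z,\quad v=\frac{d^2}{n},\quad V=v+2,\quad H=t+\frac1t,\quad G=\frac{m^2}{n},\quad K=W-G,
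$$

together with $\rho=1-\beta^2=4m^2/W$ and $P(x)=x^2+\bar x^2$. Then $\xi\eta=\eta-\xi=H-2$ and $(\xi+\eta)^2=H^2-4$. The mass-shell conditions are $|\kappa|^2=nK$ and $\xi\eta|q|^2=U$.

The four diagrams with the photon on a lepton leg can be summed at once. In a plane wave ${\cal A}(k\cdot x)$, the Dirac solution for charge $Q_ie$ is a free light-cone helicity spinor with $p_{iT}$ replaced by $p_{iT}-Q_ie{\cal A}$ [12]. The phases of the four solutions combine to $\exp[i\int\Delta\,d(k\cdot x)/2k\cdot p_{12}]$. Here $\Delta$ is regarded as the sum of $(|p_{iT}|^2+m_i^2)/z_i$, outgoing minus incoming.

If ${\cal M}_0$ is the vertex without the photon, the term linear in ${\cal A}\propto e^{-ik\cdot x}$ is therefore $\delta{\cal M}_0-{\cal M}_0\,\delta\Delta/\Delta$. For the two circular polarizations this is

$$
{\cal M}_+=\sqrt2\,e\Big(\partial-\frac{j^*}{\Delta}\Big){\cal M}_0,\qquad
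{\cal M}_-=\sqrt2\,e\Big(\bar\partial-\frac{j}{\Delta}\Big){\cal M}_0,\qquad
j=\frac{\kappa d}{n}-(\xi+\eta)q.\tag{2}
$$

The derivative acts as $\partial w_{1,2}=1/z_{1,2}$, $\partial a=\xi$, $\partial b=-\eta$, and annihilates the conjugate variables. Its complex conjugate is $\bar\partial$. Including the spin average and the factor for identical particles,

$$
d\sigma=\Big\langle\sum|{\cal M}|^2\Big\rangle\frac{dt\,dW\,dz}{2048\pi^3s},\qquad |d|\le\beta,\tag{3}
$$

where the brackets average over the phase of $\kappa$. The integrals required are

$$
\int dz\,\Big\{1,\ n,\ nv,\ v,\ \frac vn\Big\}=\Big\{\beta,\ \frac{\beta(3-\beta^2)}{12},\ \frac{\beta^3}{3},\ \lambda,\ \frac{8\beta^3}{\rho}-2\lambda\Big\},\qquad
\lambda=2\ln\frac{1+\beta}{1-\beta}-4\beta.\tag{4}
$$

Take first a scalar term of Eq. (1), and let $\mu_i=m/z_i$. Up to phases, ${\cal M}_0=\sqrt{n/\xi\eta}\,(a-b)\Lambda$, where the four helicity states of the pair give

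$$
\Lambda=\big(c\,(w_1-w_2)^*,\ \ c'(w_1-w_2),\ \ c\mu_2-c'\mu_1,\ \ c\mu_1-c'\mu_2\big).
$$

Thus $n|\Lambda|^2=WB$, with $C=|c|^2+|c'|^2$ and $B=C(1-\rho/2)-\rho\,{\rm Re}(c\,c'^*)$. Equation (2) gives

$$
\begin{aligned}
(\partial-j^*/\Delta)(a-b)\Lambda&=(\xi+\eta)\,x\,\Lambda+(a-b)\Big(\partial-\frac{\kappa^*d}{n\Delta}\Big)\Lambda,\\
(\bar\partial-j/\Delta)(a-b)\Lambda&=-(\xi+\eta)\,\bar x\,\frac{q}{q^*}\Lambda+(a-b)\Big(\bar\partial-\frac{\kappa d}{n\Delta}\Big)\Lambda.
\end{aligned}
$$

In every component the two terms on the right differ by one power of the phase of $\kappa$, so their interference averages to zero. Hence

$$
\Big\langle\sum|{\cal M}|^2\Big\rangle=2e^2\Big\{(H+2)P(x)WB+Uv\Big[C\Big(1-\frac{2K}{\Delta}\Big)+\frac{2BWK}{\Delta^2}\Big]\Big\}.
$$

With $\lambda'=(1+\rho/2)\lambda-2\beta^3$, integration over $z$ yields

$$
\frac{d\sigma_S}{dx\,dt}=\frac{\alpha s(1-t)^2}{256\pi^2}\sum_{X=L,R}\Big\{\beta(H+2)\,xP(x)B_X+\bar x\big[C_X(\lambda-2x\lambda')+2x^2\lambda'B_X\big]\Big\}.\tag{5}
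$$

The first term is the on-shell scalar process of Ref. [9], folded with a continuous mass spectrum. The second term is a sum of squares.

For the vector term we Fierz transform to $(\bar\ell P_Re)(\bar\ell P_Le)$. The current joining lepton $i$ to the electron is proportional to the helicity doublet $(a-w_i,\ \mu_i)$. The current joining it to the positron is proportional to $(-\mu_i,\ b^*-w_i^*)$. Antisymmetrizing gives ${\cal M}_0=2y\sqrt{n/\xi\eta}\,A_i$, with

$$
\begin{aligned}
A_1&=(a-w_1)(b-w_2)^*+G,& A_3&=\mu_1(a-w_2)-\mu_2(a-w_1),\\
A_2&=(a-w_2)(b-w_1)^*+G,& A_4&=\mu_1(b-w_2)^*-\mu_2(b-w_1)^*.
\end{aligned}
$$

The other electron helicity contributes equally. By Eq. (2),

$$
\Big\langle\sum|{\cal M}|^2\Big\rangle=\frac{16e^2|y|^2\,nN}{\xi\eta\,\Delta^2},\qquad N=\Delta^2Y_2-2\Delta Y_1+2Y_0 .
$$

Using $|q^*\kappa|^2=nUK/\xi\eta$, the three averages are

$$
\begin{aligned}
Y_2&\equiv\Big\langle\sum(|\partial A_i|^2+|\bar\partial A_i|^2)\Big\rangle=(HV+4)(UV+WH)-2GH(H+V),\\
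Y_1&\equiv\Big\langle{\rm Re}\,j\,\partial\sum|A_i|^2\Big\rangle=(U-W+2G)\,[Kv(H-2)+U(H+2)(v+4)]\\
&\qquad+UKHV(H+V)+Gv(H-2)\,[(H+2)U-2K],\\
Y_0&\equiv\Big\langle|j|^2\sum|A_i|^2\Big\rangle=[2(U-W)^2+HVUW+2GU(4-H)]\,[Kv+(H+2)U]\\
&\qquad+2(H+2)vUK(U-W).
\end{aligned}
$$

They combine to

$$
\begin{aligned}
N={}&[HV(U^2+W^2)+16UW]\,[(H+2)W+vU]+4(H+2)vUW(U-W)\\
&-2G(H+2)[H(U^2+W^2)+8UW]\\
&-2Gv\,[2HW^2+(2H-16)UW+(8-Hv)U^2]+4G^2Uv(H-4).
\end{aligned}\tag{6}
$$

Integrating with Eq. (4), we find

$$
\frac{d\sigma_V}{dx\,dt}=\frac{\alpha|y|^2s\,t}{32\pi^2}\Big\{\frac23\beta^3H^2xP(x)+H\sum_{i=0}^3a_i\,x^i\bar x^{3-i}+x\bar x\,(b_1\bar x+b_2x)\Big\},\tag{7}
$$

$$
\begin{aligned}
a_0&=\lambda-\tfrac23\beta^3,& a_1&=\tfrac{20}3\beta^3-3\rho\lambda,\\
a_2&=(\tfrac23+2\rho)\beta^3+(1-\rho-\tfrac12\rho^2)\lambda,& a_3&=\tfrac43\beta^3-\rho\lambda,\\
b_1&=8\beta^3-4\rho\lambda,& b_2&=(\tfrac83-8\rho)\beta^3+(8\rho+2\rho^2)\lambda.
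\end{aligned}
$$

The sum of Eqs. (5) and (7), on the region $0<x,t<1$ with $x(1-t)s>4m^2$, is the complete tree-level result.

There are three simple checks. First, $N$ vanishes at threshold ($G=W$, $v=0$). Second, at $\kappa=0$ the amplitudes can be squared directly, giving

$$
N=\Delta^2UHvV+Wv\,[H(H-2)\Delta^2+2H(H+2)U^2-2(H^2-4)U\Delta],
$$

which is Eq. (6) at $G=W$. Third, as $t\to0$ the result factorizes:

$$
d\sigma\to\frac{\alpha}{2\pi}P(x)\,dx\,\frac{dt}{t}\,\sigma_0(W),\qquad
\sigma_0=\frac{\beta W(B_L+B_R)}{128\pi}+\frac{\beta^3W|y|^2}{24\pi}.\tag{8}
$$

Here $\sigma_0$ is the cross-section for $e^-e^-\to\ell^-\ell^-$. In this limit the scalar terms are isotropic in the pair frame. The vector term goes as $1+\cos^2\theta$, close to the shape found numerically in Ref. [1].

The singularity at $t=0$ is cut off by $m_e$ and by the photon virtuality $Q^2$. The standard light-cone wave functions of the photon [13] replace $P(x)\,dt/t$ by

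$$
\frac{P(x)\,p_T^2+m_e^2}{(p_T^2+\epsilon^2)^2}\,dp_T^2\quad\text{(transverse)},\qquad
\frac{4Q^2x^2\bar x^2}{(p_T^2+\epsilon^2)^2}\,dp_T^2\quad\text{(longitudinal)},\tag{9}
$$

where $p_T^2=\bar xst$ and $\epsilon^2=m_e^2+x\bar xQ^2$. For $m_e^2\ll Q^2\ll W$, the first expression amounts to a lower limit $\ln t_{\min}=1+\ln(xQ^2/s)$. The second integrates to $4x\bar x$.

We now take up (i) the coherent rate on lead, (ii) its comparison with present limits, (iii) the yield of like-sign pairs at LEP, and (iv) the resulting limit.

(i) *Coherent Rate on Lead.*

For a beam of energy $E$ on a heavy spinless nucleus with form factor $F$, the equivalent-photon formula [14] reads

$$
\sigma=\frac{Z^2\alpha}{\pi}\int\frac{ds}{s}\int_{q_z^2}\frac{dQ^2}{Q^2}F^2\Big[\Big(1-\frac{q_z^2}{Q^2}\Big)\sigma_T+\sigma_L\Big],\qquad q_z=\frac{s}{2E}.\tag{10}
$$

We write the transverse and longitudinal cross-sections as

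$$
\sigma_T=\frac{\alpha|y|^2s}{144\pi^2}\Big[f_1\ln\frac{s}{Q^2}+f_2\Big],\qquad
\sigma_L=\frac{\alpha|y|^2s}{144\pi^2}\,f_3 .
$$

For the scalar terms with $c'=0$, replace $|y|^2$ by $12(|y^{LL}|^2+|y^{RR}|^2)$. At large $s$, Eqs. (5) and (7) give $f_1,f_3\to1$ and

$$
f_2^V\to4\ln\frac{s}{m^2}-\frac{295}{24},\qquad f_2^S\to\frac23\ln\frac{s}{m^2}-\frac{263}{72}.
$$

CEBAF is too close to threshold for these limits to suffice. At fixed $W$ the $t$ integral is elementary. We evaluated the remaining integral by hand quadrature:

| $s/4m^2$ | 2 | 4 | 8 | 16 | 32 | 64 |
|---|---|---|---|---|---|---|
| $f_1^V$ | 0.19 | 0.48 | 0.71 | 0.85 | 0.92 | 0.96 |
| $f_2^V$ | −0.4 | −0.3 | 1.1 | 3.3 | 6.0 | 9.0 |
| $f_3^V$ | 0.09 | 0.39 | 0.65 | 0.82 | 0.91 | 0.96 |
| $f_1^S$ | 0.32 | 0.60 | 0.78 | 0.89 | 0.94 | 0.97 |
| $f_2^S$ | −0.8 | −1.0 | −1.0 | −0.7 | −0.3 | 0.1 |
| $f_3^S$ | 0.22 | 0.55 | 0.76 | 0.88 | 0.94 | 0.97 |

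For lead we take $F^2=\exp(-Q^2/Q_0^2)$ with $Q_0=62$ MeV, corresponding to a charge radius of 5.5 fm. Equation (10) becomes

$$
\sigma=\frac{Z^2\alpha^2|y|^2EQ_0}{72\pi^3}\,I,\qquad
I=\int\frac{dq_z}{Q_0}\int_{q_z^2}\frac{dQ^2}{Q^2}F^2\Big[\Big(1-\frac{q_z^2}{Q^2}\Big)\Big(f_1\ln\frac s{Q^2}+f_2\Big)+f_3\Big].\tag{11}
$$

We obtain $I$ by summing in $\ln s$ over the tabulated points. We adopt the luminosity of Ref. [1], which is $1.1\times10^{11}\ {\rm pb}^{-1}$ per year on protons, or $1.3\times10^9\ {\rm pb}^{-1}$ on nuclei. The direction invisible to muonium is $y^{LL}=-y^{RR}=y_-/2$. The results for $\ell=\mu$ are:

| $E$ (GeV) | 4 | 11 | 22 |
|---|---|---|---|
| $I_V$ | 1.5 | 4.6 | 7.7 |
| $\sigma$ (pb), $M_Y=300$ GeV | $1.3\times10^{-7}$ | $1.1\times10^{-6}$ | $3.6\times10^{-6}$ |
| Events/year, $M_Y=300$ GeV | 170 | 1400 | 4900 |
| $M_Y$ (TeV) for 2 events/year | 0.9 | 1.6 | 2.1 |
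| $I_S$ | 1.4 | 3.4 | 5.1 |
| Events/year, $y_-=(0.74\ {\rm TeV})^{-2}$ | 550 | 3800 | 11000 |
| $y_-^{-1/2}$ (TeV) for 2 events/year | 3.0 | 4.9 | 6.5 |

We estimate the quadrature error at 10%. We have neglected Coulomb corrections, terms of order $Q^2/m^2$, and the additional incoherent rate. An error of a factor 1.5 in the cross-section would move the mass scales by 10%.

(ii) *Comparison with Present Limits.*

At 4 GeV the coherent rate is about 17 times the rate quoted in Ref. [1]. Even so, the muonium limit $|y|<(3.8\ {\rm TeV})^{-2}$ [4,7] allows only about 0.1, 1 and 4 events per year at the three energies. For the 331 dilepton, CEBAF could pass that limit only after the proposed 22 GeV upgrade [15], and then narrowly.

There is much more room in $y_-$. Lepton universality gives the limit $(0.74\ {\rm TeV})^{-2}$ [7]. The absence of $\bar\nu_e$ in $\mu^+$ decay at the $10^{-3}$ level [16] corresponds to about $(1\ {\rm TeV})^{-2}$. Either limit allows of order $10^3$ events per year at 11 GeV.

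In a coherent event the three leptons carry the whole beam energy, and their total transverse momentum is of order $Q_0$ or less. These constraints supplement the triple coincidence proposed in Ref. [1]. We have not shown that they reject the background, so the table gives production rates and not demonstrated sensitivities. For an actual limit we turn to data in which the background has been evaluated.

(iii) *Like-Sign Pairs at LEP.*

OPAL [10] searched for $e^+e^-\to e^\mp e^\mp H^{\pm\pm}$ in ${\cal L}_{\rm int}=600.7\ {\rm pb}^{-1}$ at a mean energy $\sqrt S=2E=197.7$ GeV. The detector covered angles down to $\theta_0=25$ mrad. Its two-lepton selection requires exactly two like-sign lepton jets, with $|\cos\theta|<0.75$ and acollinearity above $25^\circ$, together with energy and visible-mass cuts. Before any resonance mass window, 27 events were observed and $22.1$ were expected, with a 31% uncertainty.

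We count only signal events in which both spectator particles stay within $\theta_0$ of the beam. The pair then has transverse momentum of order 1 GeV or less, and Eqs. (8) and (9) apply. For the scalar terms, a pair of mass $M$ has the same distribution as the decay products of a scalar resonance of that mass. OPAL's efficiencies can therefore be carried over. We compute the rate ourselves, because the photon virtuality reduces it substantially.

A beam particle emits a transverse photon with energy fraction $u$ according to [14]

$$
\frac{\alpha}{2\pi}\,\frac{1+(1-u)^2}{u}\,du\,\frac{dQ^2}{Q^2}\Big(1-r\,\frac{Q^2_{\min}}{Q^2}\Big),\qquad
Q^2_{\min}=\frac{m_e^2u^2}{1-u},\quad r=\frac{2(1-u)}{1+(1-u)^2}\le1 .
$$

Let $\omega=ux=M^2/S$. The spectator from the photon is unseen if $p_T<p_0=\theta_0E(u-\omega)$. Integrating Eq. (9) up to $p_0$ gives $P(x)[\ln(p_0^2/x\bar xQ^2)-1]$. The $Q^2$ integral then gives

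$$
\tfrac12P(x)\big[\ln(p_0^2/x\bar xQ_{\min}^2)-1-r\big]^2,
$$

apart from terms without a large logarithm. The angular cut on the radiating particle affects only such terms.

We set $r=1$ and omit longitudinal photons, both of which lower the signal. We also neglect annihilation graphs and the interference of the identical spectators, which have no double logarithm. The bracket is then

$$
L=\ln\frac{\theta_0^2E^2(u-\omega)(1-u)}{m_e^2\,\omega}-2 .
$$

The density of wrong-sign electrons in either beam is $(\alpha/2\pi)^2\,p(\omega)\,\langle L^2/2\rangle$, where

$$
p(\omega)=\int_\omega^1\frac{du}{u^2}\,[1+(1-u)^2]\,P\Big(\frac\omega u\Big)=2(1+\omega)\ln\omega+\frac{(1-\omega)(4+7\omega+4\omega^2)}{3\omega}.\tag{12}
$$

The average of $L^2/2$ is taken with the integrand of Eq. (12) as weight.

The geometrical acceptance is elementary. The pair has rapidity $Y=-\frac12\ln\omega$. Neglecting $m/M$, its leptons have rapidities $Y\pm Y^*$, with $\tanh Y^*$ uniformly distributed. The cut $|\cos\theta|<0.75$ reads $e^{2(Y+Y^*)}<7$, so the accepted fraction is

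$$
A(\omega)=\frac{7\omega-1}{7\omega+1}.\tag{13}
$$

The acollinearity obeys $\tan(\phi/2)=\sinh Y/\cosh Y^*$. It exceeds $25^\circ$ for all accepted pairs when $M\le150$ GeV.

Equation (13) can be tested against Table 2 of Ref. [10], which refers to $M=130$ GeV. There $A=0.503$, while the preselection $|\cos\theta|<0.95$ accepts $(39\omega-1)/(39\omega+1)=0.888$. The ratio is 0.57. OPAL finds 0.52 for $ee$ and 0.53 for $\mu\mu$, with the energy cuts included.

The same table gives final efficiencies of 17.5% for $\tau\tau$ and 23.8% for $\mu\mu$. It also shows that 36.2% of the simulated $\mu\mu$ events pass the three-jet preselection. We assign all the other 63.8% to the class with unseen spectators. This errs towards a low efficiency, since some of those events have a visible spectator and fail other cuts. The detection efficiency inside our acceptance is then

$$
\varepsilon_\tau=\frac{0.175}{0.638\times0.503}=0.55,\qquad \varepsilon_\mu=0.74 .
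$$

We use only $110<M<150$ GeV and hold $\varepsilon$ fixed in this interval. Because the interval is centered on OPAL's reference mass, a linear variation of $\varepsilon$ largely cancels. The ingredients at its ends and midpoint are:

| $\omega$ | $\omega\,p(\omega)$ | $A$ | $\langle L^2/2\rangle$ |
|---|---|---|---|
| 0.310 | 0.557 | 0.369 | 84 |
| 0.443 | 0.424 | 0.512 | 76 |
| 0.576 | 0.321 | 0.602 | 68 |

Simpson's rule gives $\int d\omega\,\omega\,p\,A\,\langle L^2/2\rangle=4.3$.

Define $y_S^2=|y^{LL}|^2+|y^{RR}|^2+(|c_L'|^2+|c_R'|^2)/64$, so that the scalar part of $\sigma_0$ is $y_S^2\,\omega S/2\pi$. Adding both beams, the expected signal is

$$
N_{\rm sig}=2\,{\cal L}_{\rm int}\,\varepsilon\,\Big(\frac{\alpha}{2\pi}\Big)^2\frac{y_S^2S}{2\pi}\times4.3=1.7\times10^{10}\,\varepsilon\,y_S^2\ {\rm GeV}^4.\tag{14}
$$

(iv) *Limit on the Couplings.*

With a flat prior, 27 observed events give a posterior for the Poisson mean whose mean and variance are both 28. Subtracting $22.1\pm6.9$ leaves $N_{\rm sig}=5.9\pm8.7$. In the Gaussian approximation, restricted to $N_{\rm sig}\ge0$, the 95% upper limit is 21.3, which we round up to 22. Equation (14) then gives $y_S<4.9\times10^{-5}\ {\rm GeV}^{-2}$ for $\ell=\tau$. In particular,

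$$
\boxed{\,|y^{RR}_{\tau e\tau e}|<5\times10^{-5}\ {\rm GeV}^{-2}\simeq(140\ {\rm GeV})^{-2}\qquad(95\%\ {\rm C.L.})\,}\tag{15}
$$

The other operators in Eq. (1) cannot cancel this signal, since each adds to the rate. For muons we find $y_S<4.2\times10^{-5}\ {\rm GeV}^{-2}$, which also covers the combinations involving $c'$ that muonium does not test.

The limit of Ref. [7], obtained from the $Z$ width, is $0.7\ {\rm GeV}^{-2}$. Equation (15) is stronger by a factor $1.4\times10^4$. (As we read it, the analytic branching ratio printed in Ref. [7] is larger than the numerical value quoted with it, and would give about $2\times10^{-2}\ {\rm GeV}^{-2}$. The improvement would then be a factor of about 400.)

Our main uncertainties are the transfer of OPAL's efficiency, which itself has a 10% error, and the omitted radiative corrections. A 30% loss of signal would weaken Eq. (15) by 20%. We have left unused the rest of the mass spectrum and OPAL's three-lepton sample.

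At the limit, the $J=0$ partial wave $|y^{RR}|M^2/4\pi$ stays below 0.09 in our interval, well within unitarity. The contact description requires a mediator heavier than 150 GeV. A dilepton of finite mass $M_Y$ multiplies the rate by $(1-M^2/M_Y^2)^{-2}>1$, so the limit remains valid for it. A neutral mediator of mass $M_0$ multiplies the rate by at least $(1+M^2/M_0^2)^{-2}$. Particular models can be constrained more strongly through their flavor-conserving effects, whereas Eq. (15) applies to the flavor-changing amplitude itself.

We draw two conclusions. (i) Equations (5) and (7) determine virtual dilepton production for every contact interaction, and nuclear coherence at least doubles the mass scale at which CEBAF would produce events. That scale passes the muonium limit only marginally for the 331 dilepton, but exceeds present limits severalfold for the parity-odd interaction. Whether the events can be isolated remains open. (ii) The same subprocess has in effect already been searched for at LEP, and the data raise the scale of right-handed $ee\to\tau\tau$ transitions from the published 1.2 GeV to about 140 GeV.
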